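\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Densities of universal Banach spaces]
{On the densities in which there are isomorphically universal Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26; Secondary 03E04, 03E35, 46B03}

\begin{abstract}
If $2^{<\kappa}=\kappa$, then some Banach space of density $\kappa$ contains isomorphic copies of all Banach spaces of density $\kappa$. We show that in Easton's models this condition is necessary for every $\kappa$, even if the space has only to contain the superreflexive spaces with unconditional bases. This strengthens a theorem of C.~Brech and P.~Koszmider on spaces with uniformly G\^ateaux differentiable (UG) renormings of densities $\omega_1$ and $\cc$. For the class of all Banach spaces we eliminate forcing in most densities. We prove in ZFC that there is no isomorphically universal Banach space of regular density $\kappa$ if $\theta^+<\kappa<2^\theta$ for some $\theta$, nor of singular density $\kappa<\aleph_\kappa$ which is not a strong limit. In particular there is none of density $\omega_2$ if $\cc>\omega_2$. For regular $\kappa$ the isometric version is due to S.~Shelah and A.~Usvyatsov. We also give a condition of cardinal arithmetic which excludes a universal UG space.
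\end{abstract}

\maketitle

\section{Introduction}

The space $C([0,1])$ contains a copy of every separable Banach space, by the Banach--Mazur theorem. Whether an uncountable density has such a space depends on cardinal arithmetic, and this paper is about the exact form of that dependence.

\begin{definition}
A Banach space $X$ contains a Banach space $Y$ if $Y$ is isomorphic to a subspace of $X$. A universal Banach space of density $\kappa$ is a space of density $\kappa$ which contains all Banach spaces of density at most $\kappa$. A space is UG if it has an equivalent uniformly G\^ateaux differentiable norm. A universal UG space of density $\kappa$ is a UG space of density $\kappa$ which contains all UG spaces of density at most $\kappa$.
\end{definition}

By a theorem of M.~Fabian, G.~Godefroy and V.~Zizler \cite{FGZ}, $X$ is UG if and only if its dual ball is a uniform Eberlein compact space in the weak$^*$ topology. In particular, Hilbert generated spaces (those containing a dense bounded linear image of a Hilbert space) are UG.

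Universal spaces of both kinds exist when $2^{<\kappa}=\kappa$. For all Banach spaces this follows from the existence of a universal Boolean algebra (see \cite{CK} and \cite[Fact 1.1]{BK1}). For UG spaces it follows from M.~Bell's universal uniform Eberlein compact space \cite{Bell} (see \cite[Proposition 1.2]{BK2}). The natural question is whether $2^{<\kappa}=\kappa$ is also necessary.

C.~Brech and P.~Koszmider proved that consistently there is no universal Banach space of density $\cc$ \cite{BK1}. In \cite{BK2} they constructed, for each of $\kappa=\omega_1$ and $\kappa=\cc$, a model in which no Banach space of density $\kappa$ contains all UG spaces of density $\kappa$. M.~D\v zamonja \cite{Dz2} treated density $\omega_1$ in the Cohen model and, for the class of all Banach spaces, successors of regular cardinals in Cohen-like models. P.~Borodulin-Nadzieja, M.~Marsy and K.~Ryduchowski \cite{BMR} obtained a consistency result at $\omega_1$ for spaces with unconditional bases. Our first theorem extends the main theorem of \cite{BK2} to a smaller class of spaces and to every density in which it can hold.

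\begin{theorem}\label{mainA}
Assume GCH, and let $\Phi$ be a nondecreasing function from regular cardinals to cardinals with $\cf\Phi(\theta)>\theta$. In Easton's extension, in which $2^\theta=\Phi(\theta)$ for all regular $\theta$, the following are equivalent for every infinite cardinal $\kappa$:
\begin{enumerate}[\rm(a)]
\item $2^{<\kappa}=\kappa$;
\item there is a universal Banach space of density $\kappa$;
\item there is a universal UG space of density $\kappa$;
\item some Banach space of density $\kappa$ contains every superreflexive Hilbert generated space of density at most $\kappa$ with an unconditional basis.
\end{enumerate}
\end{theorem}

If $\Phi(\omega)=\omega_2$ and $\Phi(\omega_1)=\omega_3$, we get both cases of the theorem of \cite{BK2} in one model.

Negative results that do not depend on a choice of model were known for restricted kinds of embeddings. S.~Shelah and A.~Usvyatsov \cite{SU} showed that there is no \emph{isometrically} universal Banach space of regular density $\kappa$ if $\theta^+<\kappa<2^\theta$ for some $\theta$. D\v zamonja \cite{Dz2} obtained a result of this type for what she calls very positive embeddings of $C(K)$ spaces, and conjectured that isomorphic and isometric universality behave alike. Our second theorem deals with arbitrary isomorphic embeddings, and also with singular densities.

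\begin{theorem}[ZFC]\label{mainB}
Let $\kappa$ be an infinite cardinal of neither of the following two kinds:
\begin{enumerate}[\rm(i)]
\item $\kappa=\mu^+$, where $2^{<\mu}\le\kappa$;
\item $\kappa$ is singular and $\kappa=\aleph_\kappa$.
\end{enumerate}
Then there is a universal Banach space of density $\kappa$ if and only if $2^{<\kappa}=\kappa$.
\end{theorem}

Thus there is no universal Banach space of any regular density strictly between $\omega_1$ and $\cc$. There is one of density $\aleph_\omega$ exactly when $\aleph_\omega$ is a strong limit. There is none of density $\cc$ if $\cc=\aleph_{\omega_1}$, or if $\cc=\omega_3<2^{\omega_1}$. The proof also works at $\omega_1$ when CH fails and there is a club guessing sequence on $\omega_1$. This covers all c.c.c.\ extensions of $L$ in which CH fails, among them the usual models of Martin's axiom.

Theorem \ref{mainB} concerns the class of all Banach spaces. For UG spaces we have the following result in ZFC. Here $\cf([\theta]^\omega)$ is the least size of a family of countable subsets of $\theta$ such that every countable subset of $\theta$ is included in a member of the family.

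\begin{theorem}[ZFC]\label{mainC}
If $\kappa$ is regular and $\theta^+<\kappa<\cf([\theta]^\omega)$ for some infinite cardinal $\theta$, then there is no universal UG space of density $\kappa$.
\end{theorem}

For $\kappa\ge\cc$ the last inequality just says that $\kappa<\theta^\omega$. So the theorem applies to $\kappa=\aleph_{\omega+2}$ if $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+2}$. It implies that there is no universal uniform Eberlein compact space of weight $\kappa$. The closest earlier result is a theorem of D\v zamonja \cite{Dz1} on c-algebras.

These results fall short of a full characterization in ZFC. We do not know whether the exceptions (i) and (ii) are needed, and in particular whether a universal Banach space of density $\omega_1$ implies CH. Nor do we know whether ZFC proves that (c) implies (a). It does not prove that (d) implies (a). Indeed, by a theorem of A.~Mekler \cite{Mek}, which extends Shelah's work on graphs \cite{Sh175a}, a universal hypergraph on $\omega_1$ is consistent with the failure of CH. By \cite{BMR} such a hypergraph yields a space of density $\omega_1$ containing all spaces of density $\omega_1$ with unconditional bases.

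In the proof of Theorem \ref{mainA} we defeat the constant of an embedding by sums of many vectors, as in \cite{BK1, BK2}. Norms defined by colourings occur in \cite{SS, BMR}. The use of a fresh Cohen set goes back to Shelah (see the appendix of \cite{KS}, and \cite{FT} for graphs). Theorems \ref{mainB} and \ref{mainC} follow the club guessing method of M.~Kojman and Shelah \cite{KS}, and the spaces in Section 3 are relatives of the ladder system space of R.~Pol \cite{Pol}. The new ingredient in Theorem \ref{mainB} is an invariant which survives isomorphisms. It is the distance from a vector to a small subspace, measured only by functionals which norm a slightly larger subspace.

All Banach spaces are real. An embedding is a bounded linear operator $T$, always scaled so that $\|y\|\le\|Ty\|$. For each vector $x$ of a Banach space we fix a functional $\phi_x$ with $\|\phi_x\|\le1$ and $\phi_x(x)=\|x\|$. The characteristic function of a set $F$ is $\chi_F$. Set-theoretic terminology follows \cite{Jech}.

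\section{Density $\theta^+$}

In this section we prove Theorem \ref{mainA}. The spaces that witness it come from graphs. Fix a real number $q>2$.

\begin{definition}
Let $G$ be a graph on a set $\Gamma$. The space $Y_G$ is the completion of $c_{00}(\Gamma)$ in the norm
$$\|x\|_G=\sup\Big(\sum_{j=1}^n\|x\chi_{F_j}\|_2^q\Big)^{1/q},$$
where $F_1,\dots,F_n$ range over pairwise disjoint finite cliques of $G$, singletons included. The unit vectors are denoted by $e_\xi$, $\xi\in\Gamma$.
\end{definition}

\begin{lemma}\label{YG}
The space $Y_G$ is superreflexive and Hilbert generated, and the unit vectors form an unconditional basis. For finite $F\subseteq\Gamma$ we have $\|\chi_F\|_G=|F|^{1/2}$ if $F$ is a clique, and $\|\chi_F\|_G=|F|^{1/q}$ if $F$ is independent.
\end{lemma}

\begin{proof}
The norm is a lattice norm and $\|x\|_q\le\|x\|_G\le\|x\|_2$. So the basis is unconditional and $\ell_2(\Gamma)$ maps onto a dense subspace. The values of $\|\chi_F\|_G$ are immediate from the definition.

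Since $q/2\ge1$, the number $\|x\|_G^2$ is a supremum of seminorms of the function $x^2$. Hence $Y_G$ is $2$-convex. If $x_1,\dots,x_n$ have disjoint supports, then $\|\sum_k x_k\|_G^q\ge\sum_k\|x_k\|_G^q$, because the cliques used for $x_k$ can be taken inside its support. A $2$-convex lattice with a lower $q$-estimate has an equivalent uniformly convex norm \cite[Theorems 1.f.1 and 1.f.7]{LT}.
\end{proof}

Let $\theta$ be an infinite regular cardinal and $\lambda=\theta^+$. By a theorem of S.~Todorcevic \cite{Tod}, there is $h:[\lambda]^2\to\lambda$ which takes all values on $[B]^2$ for every $B\subseteq\lambda$ of size $\lambda$. Call $B\subseteq\lambda$ \emph{rich} if for all $\nu<\lambda$ and $m<\omega$ there is $F\in[B]^m$ such that $h$ is constantly $\nu$ on $[F]^2$. Every $B$ of size $\lambda$ is rich, by the Erd\H os--Dushnik--Miller theorem $\lambda\to(\lambda,\omega)^2$ applied to the partition into pairs of colour different from $\nu$ and pairs of colour $\nu$.

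For $r\subseteq\lambda$ let $Y(r)=Y_G$, where $G$ is the graph on $\lambda$ whose set of edges is $h^{-1}[r]$. The next lemma recovers $r$ from a part of an embedding of $Y(r)$.

\begin{lemma}\label{decode}
Let $T:Y(r)\to X$ be an embedding, and let $m$ be a perfect square with $\|T\|m^{1/q}+2\le\sqrt m$. Suppose that $B$ is rich and that $v_\xi\in X$ satisfy $\|v_\xi-Te_\xi\|<1/m$ for $\xi\in B$. Then $\nu\in r$ if and only if there is $F\in[B]^m$ such that $h$ is constantly $\nu$ on $[F]^2$ and $\|\sum_{\xi\in F}v_\xi\|>\sqrt m-1$.
\end{lemma}

\begin{proof}
Let $F\in[B]^m$ be any set on whose pairs $h$ is constantly $\nu$. Such sets exist because $B$ is rich. If $\nu\in r$, then $F$ is a clique, so $\|\sum_{\xi\in F}v_\xi\|>\sqrt m-1$. If $\nu\notin r$, then $F$ is independent, so $\|\sum_{\xi\in F}v_\xi\|<\|T\|m^{1/q}+1\le\sqrt m-1$.
\end{proof}

The lemma already has a consequence in ZFC.

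\begin{proposition}\label{ad}
If a Banach space of density $\lambda$ contains all the spaces $Y(r)$, then there are $2^\lambda$ subsets of $\lambda$ of size $\lambda$ whose pairwise intersections have size less than $\lambda$.
\end{proposition}

\begin{proof}
Let $(d_\eta)_{\eta<\lambda}$ be dense in the space. For each $r$ choose an embedding $T_r$ of $Y(r)$, a number $m_r$ as in Lemma \ref{decode}, and $f_r:\lambda\to\lambda$ with $\|d_{f_r(\xi)}-T_re_\xi\|<1/m_r$ for all $\xi$. For $2^\lambda$ many $r$ the number $m_r$ is the same. If two of the corresponding functions $f_r$, $f_{r'}$ agree on a set of size $\lambda$, then $r=r'$ by the lemma. So the graphs of these functions form the required family in $\lambda\times\lambda$.
\end{proof}

In a c.c.c.\ extension of a model of GCH there is no such family of size $\lambda^{++}$ \cite{Bau}. Hence the conclusion of \cite{BK2} for $\omega_1$ holds in every such extension in which $2^{\omega_1}>\omega_2$.

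From now on $V$ satisfies GCH, $\PP$ is the Easton product of the forcings adding $\Phi(\theta)$ Cohen subsets to each regular $\theta$, and $H$ is $\PP$-generic over $V$. We use the standard facts \cite[Chapter 15]{Jech} that $\PP$ preserves cofinalities, and that $V[H]$ satisfies the singular cardinal hypothesis and $2^\theta=\Phi(\theta)$ for regular $\theta$.

\begin{theorem}\label{easton}
In $V[H]$, for every infinite regular $\theta$, no Banach space of density less than $2^\theta$ contains all the spaces $Y_G$, where $G$ is a graph on $\theta^+$.
\end{theorem}

\begin{proof}
Let $\lambda=\theta^+$, and let $(d_\eta)_{\eta<\kappa}$ be dense in a Banach space $X$, where $\theta\le\kappa<\Phi(\theta)$. Put
$$\Sigma=\{((\eta_1,\dots,\eta_n),l)\in\kappa^{<\omega}\times\omega:\ \|d_{\eta_1}+\dots+d_{\eta_n}\|>l\}.$$

Factor $\PP$ as $\PP^{>\theta}\times\PP^{\le\theta}$, and let $V_1$ be the extension by the first factor. This factor adds no sequences of length $\theta$, so $\theta^{<\theta}=\theta$ in $V_1$. The conditions of $\PP^{\le\theta}$ are partial functions of size less than $\theta$ with values in $2$. By the $\Delta$-system lemma, $\PP^{\le\theta}$ is $\theta^+$-c.c.\ in $V_1$. Therefore $\Sigma$ has a name in $V_1$ which mentions at most $\kappa$ of the $\Phi(\theta)$ Cohen subsets of $\theta$.

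Let $r\subseteq\theta$ be one of the Cohen subsets which is not mentioned, and let $W$ be the extension of $V_1$ by all the other coordinates. Then $\Sigma\in W$, $r\notin W$, and $V[H]=W[r]$ is a generic extension of $W$ by a forcing of size $\theta$. Choose $h$ by applying Todorcevic's theorem in $W$, and use it to define $Y(r)$ in $W[r]$.

Suppose that $T:Y(r)\to X$ is an embedding. Take $m$ as in Lemma \ref{decode}, and take $f:\lambda\to\kappa$ with $\|d_{f(\xi)}-Te_\xi\|<1/m$ for all $\xi$. Fix a name $\dot f\in W$ for $f$. Each value of $\dot f$ is decided by a condition in the generic filter, and there are only $\theta$ conditions. So one condition in the filter decides $\lambda$ many values. Let $B$ be the set of all $\xi$ for which it decides $\dot f(\xi)$. Then $B$ and $f\rest B$ belong to $W$, and $|B|=\lambda$. Thus $B$ is rich in $W$, and hence in $W[r]$.

By Lemma \ref{decode}, the set $r$ is absolutely definable from $h$, $m$, $f\rest B$ and $\Sigma$. So $r\in W$, a contradiction.
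\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
As recalled in the introduction, (a) implies (b) and (c) in ZFC, and each of these implies (d).

Suppose that (a) fails in $V[H]$, and let $\mu<\kappa$ be least with $2^\mu>\kappa$. We claim that there is a regular $\theta<\kappa$ with $2^\theta>\kappa$. Take $\theta=\mu$ if $\mu$ is regular, and $\theta=\mu^+$ if $\mu$ is singular and $\mu^+<\kappa$. In the remaining case $\mu$ is singular, $\kappa=\mu^+$ and $2^{<\mu}\le\mu^+$. Then the singular cardinal hypothesis gives $2^\mu=(2^{<\mu})^{\cf\mu}\le(\mu^+)^{\cf\mu}=\mu^+$, contrary to the choice of $\mu$. This proves the claim. Since $\theta^+\le\kappa<2^\theta$, (d) fails by Lemma \ref{YG} and Theorem \ref{easton}.
\end{proof}

\section{Densities below $2^\theta$}

In this section we prove Theorem \ref{mainB}. We work in ZFC. Let $\theta$ be an infinite cardinal and let $\lambda>\theta$ be regular.

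\begin{definition}\label{guess}
A guessing family for $(\theta,\lambda)$ is a set $\C$ of at most $\lambda$ strictly increasing functions from $\theta$ to $\lambda$ such that:
\begin{enumerate}[\rm(G1)]
\item every club in $\lambda$ includes the range of some $c\in\C$;
\item there are sets $P_\beta$, $\beta<\lambda$, each of size less than $\lambda$, such that $c\rest(i+1)\in\bigcup_{\beta<c(i+1)}P_\beta$ for all $c\in\C$ and $i<\theta$.
\end{enumerate}
\end{definition}

\begin{theorem}[Shelah \cite{Sh420}; see {\cite[Facts 3.8 and 3.9]{KS}}]\label{shelah}
If $\lambda$ is regular and $\theta^+<\lambda$, then there is a guessing family for $(\theta,\lambda)$.
\end{theorem}

The members of $\C$ are the increasing enumerations of the sets $c_\delta$ of \cite{KS}. For $\theta=\omega$ condition (G2) is automatic, so a guessing family for $(\omega,\omega_1)$ is provided by any club guessing sequence on $\omega_1$.

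We shall use the following standard construction. Given finitely many objects, including $\theta$ and $\lambda$, take a continuous increasing chain $(M_\alpha)_{\alpha<\lambda}$ of elementary submodels of a sufficiently large $H(\tau)$, with $|M_\alpha|<\lambda$, with $\alpha\subseteq M_\alpha$, and with the given objects in $M_0$. Then
$$E=\{\gamma<\lambda: M_\gamma\cap\lambda=\gamma\}$$
is a club. For $\gamma\in E$ we have:
\begin{enumerate}[(M1)]
\item every element of $M_\gamma$ of size less than $\lambda$ is a subset of $M_\gamma$;
\item every subset of $\lambda$ which belongs to $M_\gamma$ and contains $\gamma$ is unbounded.
\end{enumerate}

Fix a guessing family $\C$ for $(\theta,\lambda)$, and put $\T=\{c\rest(i+1):c\in\C,\ i<\theta\}$. Let $\Theta$ be the set of successor ordinals below $\theta$.

\begin{definition}
Let $A\subseteq\Theta$. For $s\in\T\cup\C$, let $y_s\in\ell_\infty(\T)$ be the characteristic function of
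$$\{s\rest(j+1): j\in A\cap\dom s\}.$$
The space $Y_A$ is the closed linear span of the vectors $y_s$ in $\ell_\infty(\T)$.
\end{definition}

The density of $Y_A$ is at most $\lambda$. If $\theta=\omega$, the supports of the vectors $y_s$ are almost disjoint, so $Y_A$ is a subspace of $C(K)$ for a scattered compact $K$ of height at most three.

The following covering lemma is well known. It is needed only for singular densities. We write $\lambda^{+\gamma}$ for the $\gamma$-th successor of $\lambda$.

\begin{lemma}\label{cover}
Let $D$ be a set of size $\kappa$, where $\lambda\le\kappa<\lambda^{+\lambda}$. There is $\Z\subseteq[D]^\lambda$ with $|\Z|\le\kappa$ such that every subset of $D$ of size at most $\lambda$ is covered by fewer than $\lambda$ members of $\Z$.
\end{lemma}

\begin{proof}
We use induction on $\kappa$ and assume that $D=\kappa$. For $\kappa=\lambda$ take $\Z=\{D\}$. For $\kappa>\lambda$ take the union of the families already obtained for the ordinals in $[\lambda,\kappa)$. Since $\cf\kappa\ne\lambda$, every subset of $\kappa$ of size at most $\lambda$ is a union of fewer than $\lambda$ bounded sets. The conclusion follows from the regularity of $\lambda$.
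\end{proof}

Now let $X$ be a Banach space of density $\kappa$, where $\lambda\le\kappa<\lambda^{+\lambda}$. Fix a dense set $D\subseteq X$ of size $\kappa$, a family $\Z$ as in Lemma \ref{cover}, and an enumeration in type $\lambda$ of each $Z\in\Z$. Let $Z_\alpha$ be the $\Q$-linear span of the first $\alpha$ elements of $Z$.

\begin{definition}\label{invariant}
For $Z\in\Z$, $x\in X$ and $\alpha<\beta<\lambda$ put
$$\rho_Z(x,\alpha,\beta)=\inf_{z\in Z_\alpha}\ \sup_{w\in Z_\beta}|\phi_w(x-z)|.$$
For $c\in\C$ put
$$I(Z,x,c)=\{i+1: i<\theta,\ \rho_Z(x,c(i+1),c(i+2))>1/4\}.$$
\end{definition}

These objects are fixed before any embedding into $X$ is considered. The function $\rho_Z$ is $1$-Lipschitz in $x$. If $x\in Z_\beta$, then $w=x-z$ is allowed in the supremum, so
\begin{equation}\label{rhodist}
\rho_Z(x,\alpha,\beta)=\dist(x,Z_\alpha)\qquad\text{for }x\in Z_\beta.
\end{equation}

\begin{lemma}\label{preserve}
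If $X$ contains $Y_A$, then $A=I(Z,x,c)$ for some $Z\in\Z$, $x\in D$ and $c\in\C$.
\end{lemma}

\begin{proof}
Let $T:Y_A\to X$ be an embedding and let $\varepsilon=1/30$. For each $c\in\C$ choose $x_c\in D$ with $\|x_c-Ty_c\|<\varepsilon$. Fewer than $\lambda$ members of $\Z$ cover all the $x_c$, and an intersection of fewer than $\lambda$ clubs is a club. Hence there is $Z\in\Z$ such that
$$\C'=\{c\in\C:x_c\in Z\}$$
satisfies (G1).

Take a chain $(M_\alpha)_{\alpha<\lambda}$ and a club $E$ as above, with $M_0$ containing $\C$, $\C'$, $(P_\beta)_{\beta<\lambda}$, $A$, $X$, $T$, the enumeration of $Z$, and the maps $s\mapsto y_s$ and $w\mapsto\phi_w$. For $\gamma\in E$, the set $Z_\gamma$ is the intersection of $M_\gamma$ with the $\Q$-linear span of $Z$. Choose $c\in\C'$ with range included in $E$. We shall show that $A=I(Z,x_c,c)$.

\medskip
\noindent\textbf{Claim.} Let $i<\theta$, $\gamma=c(i+1)$ and $t=c\rest(i+1)$. Then:
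\begin{enumerate}[(1)]
\item $\phi(Ty_c)=\phi(Ty_t)$ for every $\phi\in X^*\cap M_\gamma$;
\item $\dist(Ty_t,Z_\gamma)<2\varepsilon$.
\end{enumerate}

By (G2) and (M1) we have $t\in M_\gamma$. Suppose that $\mathcal H\in M_\gamma$ and $c\in\mathcal H\subseteq\C$. The set $\{c'(i+1):t\subseteq c'\in\mathcal H\}$ belongs to $M_\gamma$ and contains $\gamma$, so it is unbounded by (M2). Thus for every $n$ there are $c_1,\dots,c_n\in\mathcal H$ which extend $t$ and have distinct values at $i+1$. The vectors $y_{c_k}-y_t$ are characteristic functions of pairwise disjoint sets. Therefore
\begin{equation}\label{average}
\Big\|\frac1n\sum_{k=1}^n y_{c_k}-y_t\Big\|\le\frac1n.
\end{equation}

If (1) fails, then, after changing the sign of $\phi$ if necessary, there is a rational $\eta>0$ such that $c$ belongs to
$$\mathcal H=\{c'\in\C:\phi(Ty_{c'}-Ty_t)>\eta\}.$$
This set is in $M_\gamma$, so \eqref{average} gives $\eta\le\|\phi\|\|T\|/n$ for all $n$, which is impossible.

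For (2), apply \eqref{average} with $\mathcal H=\C'$ and $n>\|T\|/\varepsilon$. The average of $x_{c_1},\dots,x_{c_n}$ lies in the $\Q$-linear span of $Z$, at distance less than $2\varepsilon$ from $Ty_t$. By elementarity there is a vector with these two properties in $M_\gamma$, and it belongs to $Z_\gamma$. The claim is proved.

\medskip
Fix $i<\theta$ and put
$$\alpha=c(i+1),\quad \beta=c(i+2),\quad t=c\rest(i+1),\quad u=c\rest(i+2).$$
Write $\rho(x)$ for $\rho_Z(x,\alpha,\beta)$. We apply the claim with $i+1$ in place of $i$. For $w\in Z_\beta$ we have $\phi_w\in M_\beta$, so (1) gives $\rho(Ty_c)=\rho(Ty_u)$. By (2), $Ty_u$ is within $2\varepsilon$ of an element of $Z_\beta$, so \eqref{rhodist} gives $|\rho(Ty_u)-\dist(Ty_u,Z_\alpha)|\le4\varepsilon$. Since $\|x_c-Ty_c\|<\varepsilon$, we obtain
\begin{equation}\label{estimate}
|\rho(x_c)-\dist(Ty_u,Z_\alpha)|\le5\varepsilon.
\end{equation}

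\textbf{Case 1.} $i+1\notin A$.

Then $y_u=y_t$. By (2) for $i$ we have $\dist(Ty_u,Z_\alpha)<2\varepsilon$. So $\rho(x_c)<7\varepsilon<1/4$ by \eqref{estimate}.

\textbf{Case 2.} $i+1\in A$.

Then $y_u(u)=1$. We show that $\dist(Ty_u,Z_\alpha)\ge1/2$. Otherwise $\|Ty_u-z\|<1/2$ for some $z\in Z_\alpha$. As $z\in M_\alpha$, elementarity gives $u'\in\T\cap M_\alpha$ with $\|Ty_{u'}-z\|<1/2$. Hence
$$\|y_u-y_{u'}\|\le\|Ty_u-Ty_{u'}\|<1.$$
But the range of $u'$ is included in $\alpha$ by (M1), while $u(i+1)=\alpha$. So $u$ is not an initial segment of $u'$, and $y_{u'}(u)=0$. This is a contradiction. Now \eqref{estimate} gives $\rho(x_c)\ge1/2-5\varepsilon>1/4$.

The two cases show that $A=I(Z,x_c,c)$.
\end{proof}

\begin{theorem}\label{count}
Suppose that there is a guessing family for $(\theta,\lambda)$, which is the case if $\theta^+<\lambda$. Let $\lambda\le\kappa<\lambda^{+\lambda}$. Then a Banach space of density $\kappa$ contains $Y_A$ for at most $\kappa$ sets $A\subseteq\Theta$. Consequently, if $\kappa<2^\theta$, then fewer than $2^\theta$ Banach spaces of density $\kappa$ cannot jointly contain all Banach spaces of density at most $\lambda$.
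\end{theorem}

\begin{proof}
There are at most $\kappa$ triples $(Z,x,c)$ in Lemma \ref{preserve}, and there are $2^\theta$ subsets of $\Theta$.
\end{proof}

The case $\theta=\omega$, $\lambda=\kappa=\omega_1$ is the statement about $\omega_1$ made after Theorem \ref{mainB}. Club guessing sequences on $\omega_1$ exist in $L$. They are preserved by c.c.c.\ forcing, since every new club includes an old one.

\begin{proof}[Proof of Theorem \ref{mainB}]
Only necessity needs a proof. Suppose that $2^{<\kappa}>\kappa$, so that $2^\theta>\kappa$ for some $\theta<\kappa$.

If $\kappa$ is regular, then, as (i) fails, we can choose such a $\theta$ with $\theta^+<\kappa$. Apply Theorem \ref{count} with $\lambda=\kappa$.

If $\kappa$ is singular, then, as (ii) fails, $\kappa=\aleph_\gamma$ with $\gamma<\kappa$. Increasing $\theta$, we may assume that $\theta\ge|\gamma|$. Put $\lambda=\theta^{++}$. Then $\lambda<\kappa\le\lambda^{+\gamma}<\lambda^{+\lambda}$, and Theorem \ref{count} applies again.
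\end{proof}

\section{Densities below $\theta^\omega$}

In this section we prove Theorem \ref{mainC}, again in ZFC. The target space need only be weakly Lindel\"of determined (WLD). This means that it has a linearly dense subset such that each functional is nonzero on only countably many elements of this subset. A space whose dual ball is an Eberlein compact space is WLD (see \cite[Chapters 5 and 6]{HMVZ}), so UG spaces are WLD.

Let $\kappa>\theta^+$ be regular, and let $\C$ be a guessing family for $(\theta,\kappa)$.

\begin{definition}
For $k<\omega$, $s\in\C^k$, $a<\theta$ and $\xi<\kappa$, let $b_s$ and $g_{s,a,\xi}$ be the characteristic functions of the sets
$$\{\sigma\in\C^\omega:s\subseteq\sigma\}\quad\text{and}\quad\{\sigma\in\C^\omega:s\subseteq\sigma,\ \sigma(k)(a)=\xi\},$$
respectively. For a countable $A\subseteq\theta$, the space $U_A$ is the closed linear span in $\ell_\infty(\C^\omega)$ of all the $b_s$ and all the $g_{s,a,\xi}$ with $a\in A$.
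\end{definition}

\begin{lemma}\label{UA}
The space $U_A$ is a UG space of density at most $\kappa$.
\end{lemma}

\begin{proof}
For fixed $k$ the functions $b_s$, $s\in\C^k$, have disjoint supports. For fixed $k$ and $a$, so do the functions $g_{s,a,\xi}$, $s\in\C^k$, $\xi<\kappa$. Thus $U_A$ is spanned by countably many families $(f_{n,\xi})_{\xi<\kappa}$, $n<\omega$, each consisting of characteristic functions of pairwise disjoint sets. The map $(t_{n,\xi})\mapsto\sum_n2^{-n}\sum_\xi t_{n,\xi}f_{n,\xi}$ is a bounded operator from $\ell_2(\omega\times\kappa)$ onto a dense subspace of $U_A$.
\end{proof}

\begin{theorem}\label{wld}
If $\kappa<\cf([\theta]^\omega)$, then no WLD space of density $\kappa$ contains all the spaces $U_A$.
\end{theorem}

\begin{proof}
Let $X$ be WLD of density $\kappa$. Fix a linearly dense family $(x_\xi)_{\xi<\kappa}$ such that $S(\phi)=\{\xi:\phi(x_\xi)\ne0\}$ is countable for every $\phi\in X^*$. Fix a dense set $D\subseteq X$ of size $\kappa$. For $x\in D$ and $c\in\C$ the set
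$$J(x,c)=\{a<\theta:S(\phi_x)\cap[c(a),c(a+1))\ne\emptyset\}$$
is countable. There are at most $\kappa$ such sets, so some countable $A\subseteq\theta$ is included in none of them.

Suppose that $T:U_A\to X$ is an embedding, and fix an integer $m>\|T\|+2$. Take a chain $(M_\alpha)_{\alpha<\kappa}$ and a club $E$ as in Section 3, with $M_0$ containing $\C$, $A$, $X$, $T$, $(x_\xi)_{\xi<\kappa}$ and the map $w\mapsto\phi_w$. The union of the chain includes $\C$. Applying (G1) to tails of $E$, choose successively $c_0,\dots,c_{m-1}\in\C$ with ranges included in $E$ such that $s_k=(c_0,\dots,c_{k-1})$ belongs to $M_{c_k(0)}$ for each $k<m$. Let $s_m=(c_0,\dots,c_{m-1})$, and put
$$v=\sum_{k<m}b_{s_{k+1}},\qquad g^k_a=g_{s_k,a,c_k(a)}\quad(k<m,\ a\in A).$$
Then $\|v\|=m$ and $b_{s_k}\ge g^k_a\ge b_{s_{k+1}}$. So, for any $a_0,\dots,a_{m-1}\in A$, the functions $g^k_{a_k}-b_{s_{k+1}}$ are characteristic functions of pairwise disjoint sets, and $\|\sum_{k<m}g^k_{a_k}-v\|\le1$.

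Choose $x\in D$ with $\|x-Tv\|<1$. Then $\phi_x(Tv)>m-2$, and hence
$$\sum_{k<m}\phi_x(Tg^k_{a_k})>m-2-\|T\|>0$$
for all choices of $a_0,\dots,a_{m-1}\in A$. It follows that there is $k<m$ such that $\phi_x(Tg^k_a)\ne0$ for every $a\in A$.

Fix this $k$ and any $a\in A$. Put $\alpha=c_k(a)$, $\beta=c_k(a+1)$ and $g=g^k_a$. We claim that $Tg$ lies in the closed linear span of $\{x_\xi:\alpha\le\xi<\beta\}$.

First let $\psi\in X^*\cap M_\alpha$. The set $\{\xi:\psi(Tg_{s_k,a,\xi})\ne0\}$ is countable, because the functions $g_{s_k,a,\xi}$ have disjoint supports. It belongs to $M_\alpha$, so by (M1) it is included in $\alpha$. Therefore $\psi(Tg)=0$. Likewise $S(\psi)\subseteq\alpha$.

Now let $\eta>0$ be rational. Since $g\in M_\beta$, there is a rational linear combination $w$ of vectors $x_\xi$, $\xi<\beta$, with $\|w-Tg\|<\eta$. Write $w=w_1+w_2$, where $w_1$ collects the terms with $\xi<\alpha$. Then $\psi=\phi_{w_1}$ belongs to $M_\alpha$, so it vanishes on $w_2$ and on $Tg$. Thus $\|w_1\|=\psi(w-Tg)<\eta$, and $\|w_2-Tg\|<2\eta$. This proves the claim.

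As $\phi_x(Tg)\ne0$, the claim shows that $S(\phi_x)$ meets $[\alpha,\beta)$. Since $a\in A$ was arbitrary, $A\subseteq J(x,c_k)$, which contradicts the choice of $A$.
\end{proof}

Theorem \ref{mainC} follows from Theorem \ref{shelah}, Lemma \ref{UA} and Theorem \ref{wld}.

\end{document}
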